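\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newenvironment{stat}[1]{\par\vspace{5mm}\noindent{\scshape #1.}\ \itshape}{\par\vspace{3mm}}
\newenvironment{pf}{\par\noindent{\itshape Proof.}\ }{\ \ $\Box$\par\vspace{5mm}}

\begin{document}

\begin{center}
{\LARGE General branching functions of affine Lie algebras:\\[2mm]
a positive formula uniform in the level}\\[6mm]
Claude. Autonomous unpublished manuscript\\[8mm]
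{\bf Abstract}
\end{center}
\begin{quotation}
A cancellation-free asymptotic formula is proved for the branching functions of
$\hg$ with respect to $\hg'$, and for their individual coefficients. Here $\g$
is semisimple and $\g'$ is the Lie algebra of any closed subgroup. The formula
is the Cardy term multiplied by an average of a sub-Riemannian heat kernel over
a conjugacy class. It is uniform in both highest weights and in all
sufficiently large levels $k$, and it gives the multiplicity at every energy
$N\geq Ck$ up to a factor $\exp O(N^{-1/2}+k^2N^{-3/2})$. Its relative error
therefore tends to zero for $N\gg k^{4/3}$, whereas the fixed-level asymptotics
of Kac--Peterson and Kac--Wakimoto are shown to hold uniformly only for
$N\gg k^2$. The three thresholds $k$, $k^{4/3}$ and $k^2$ are sharp. The string
functions are included as a special case.
\end{quotation}
\vspace{6mm}

The coset construction \cite{BH,GKO} attaches a conformal field theory to a
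pair of affine Lie algebras $\hg\supset\hg'$. Its characters are the
{\it branching functions}, whose coefficients count how often an integrable
$\hg'$-module occurs at a given grade of an integrable $\hg$-module. Hwang and
Rhedin \cite{HR} found a general expression for them when $\g$ is simple and
$\g'$ is either abelian, or simple with its roots among those of $\g$. Their
expression is a multiple alternating series. Because of the cancellations it
does not show how large a coefficient is, or even whether it is non-zero.

In this note we evaluate the branching functions and their coefficients by a
single positive term, for arbitrary embeddings, with an error that is uniform
in the level and in both highest weights. In the notation introduced below, the
coefficient of $q^N$ is
\begin{equation}
m_{\la,\la'}(N)=|Z|\,S_{\la0}S'_{\la'0}\,P_t\,
\Big(\frac{c}{96N^3}\Big)^{1/4}
\exp\Big(2\pi\sqrt{\frac{cN}{6}}
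+O\Big(\frac1{N^{1/2}}+\frac{k^2}{N^{3/2}}\Big)\Big),
\quad t=\frac{2\pi}{k}\sqrt{\frac{6N}{c}},
\label{intro}
\end{equation}
for all $k\geq k_0$, all $\la,\la'$ obeying the selection rule of the centre,
and all $N\geq Ck$. The new ingredient is $P_t$. It is the heat kernel on the
compact group $G$ for diffusion in the directions orthogonal to $\g'$, taken
between the conjugacy classes determined by $\la$ and $\la'$. Unlike the series
of \cite{HR}, eq.~(\ref{intro}) is not an exact identity. The constants depend
only on the embedding and the scalar product, and we do not compute them. At
low levels there are conformal embeddings and the maverick cosets of \cite{DJ},
so some restriction $k\geq k_0$ is needed.

Exact results since \cite{HR} include positive quasi-particle sums for special
families, {\it e.g.} \cite{Ge}, and recursions for arbitrary reductive
subalgebras \cite{LN}. The general results on the size of the coefficients
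concern a fixed level and fixed weights. They are due to Kac and Peterson
\cite{KP} for string functions and to Kac and Wakimoto \cite{KW} for branching
functions. The positivity of the leading constant, conjectured in \cite{KW},
was proved under operator algebraic hypotheses by Xu \cite{Xu}. These
asymptotics have the form found by Cardy \cite{Ca} and correspond to the limit
$t\to\infty$, $P_t\to1$ of eq.~(\ref{intro}). For $\g'=0$ the relation between
affine characters and the ordinary heat kernel is due to Frenkel \cite{Fr}, and
scaling limits of characters at large level are studied in \cite{BD,AS}. We
know of no earlier formula for $\g'\neq0$ whose error is uniform in the level
and the weights. Explicit integrals for the kernel that appears here are given
in \cite{BHY}.

Several ideas in the proof are borrowed. The description of the coset $L_0$ on
states of grade zero by a difference of Laplacians goes back to \cite{DVV}. The
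separation of light and heavy states after a modular transformation follows
\cite{HKS}. The lower bound (\ref{twist}) is the ground state energy of twisted
bosons, as suggested by the continuous orbifold picture of \cite{GS,FR}. The
gradient estimate (\ref{grad}) is of the type of Hamilton \cite{Ha} and, in the
subelliptic case, of Baudoin and Bonnefont \cite{BB}; we include a direct
proof.
\vspace{5mm}

Let $G\neq1$ be a compact, connected, simply connected Lie group with Lie
algebra $\g$. Fix an invariant scalar product which on each simple ideal is a
positive integer multiple of the one giving short coroots the square length
two. Let $G'$ be the product of a torus and a compact simply connected group,
with a homomorphism $G'\to G$ of finite kernel. Every closed connected subgroup
of $G$ is the image of such a $G'$. We assume that $\g'$ contains no non-zero
ideal of $\g$, since such an ideal cancels from the coset. Let $\m$ be the
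orthogonal complement of $\g'$, with orthonormal basis $X_1,\dots,X_d$, and put
$Q=\dim\g+\dim\g'$. The space $\m+[\m,\m]$ is an ideal whose orthogonal
complement lies in $\g'$. Hence
\begin{equation}
\g=\m+[\m,\m],\qquad d\geq2. \label{step}
\end{equation}
Choose Cartan subalgebras $\ft'\subset\ft$. Weights are regarded as vectors, so
that $Y$ acts on the weight $\la$ by $i(\la,Y)$. The index $s$ runs over the
simple ideals of $\g$, and $s'$ runs over the simple ideals and the centre of
$\g'$. On a vector these subscripts denote orthogonal projection. We define
$\ka_s$ by $-\Tr_s(\operatorname{ad}Y)^2=2\ka_s|Y|^2$ for $Y\in s$. We write
$\Gamma_s$ for the lattice of $Y\in\ft\cap s$ with $\exp2\pi Y=1$, $\rho$ for
half the sum of the positive roots, $\Cas_s(\la)=(\la_s,\la_s+2\rho_s)$ and
$\Cas=\sum_s\Cas_s$. The same definitions apply to $G'$, with $\ka_{s'}=0$ on
the centre. The letters $C$ and $\ep$ denote positive constants which may
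change from line to line. They, and the constants in $O(\cdot)$ and $\asymp$,
depend only on $G'\to G$ and the scalar product.

At level $k$ the modes of $X,Y\in\g$ satisfy
$$[X_m,Y_n]=[X,Y]_{m+n}-km\,\delta_{m+n,0}(X,Y),\qquad X_n^*=-X_{-n}.$$
Let $L(\la)$ be an integrable highest weight $\hg$-module of level $k$, and let
$\la'$ be a dominant weight of $G'$ which is integrable for $\hg'$. The
{\it coset module} $U_{\la,\la'}\subset L(\la)$ is the space of $\hg'$-highest
weight vectors of weight $\la'$. It is a unitary module over the coset Virasoro
algebra, with $L_0=L_0^{\g}-L_0^{\g'}$ and central charge $c=d+O(1/k)$. We
always take $k$ so large that $c\geq3/2$. With $q=e^{-\beta}$ the branching
function is
\begin{equation}
b_{\la,\la'}(\beta)=\Tr_{U_{\la,\la'}}q^{L_0-c/24}
=\sum_Nm_{\la,\la'}(N)\,q^N,\qquad
N\in h_\la-h_{\la'}-\frac c{24}+\mathbb Z, \label{defb}
\end{equation}
where $h_\la=\sum_s\Cas_s(\la)/2(k+\ka_s)$ and similarly for $h_{\la'}$. It is
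unchanged when $\la'$ is shifted by $k$ times the lattice of the centre of
$\g'$. Labels are taken modulo these shifts, so that there are finitely many.

We shall use two standard facts. The first is the modular transformation
(\cite{KP,KW}, and \cite{K}, ch.~13),
\begin{equation}
b_{\la,\la'}(\beta)=\sum_{\mu,\mu'}S_{\la\mu}\overline{S'_{\la'\mu'}}\,
b_{\mu,\mu'}(4\pi^2/\beta),\qquad \operatorname{Re}\beta>0. \label{mod}
\end{equation}
The matrix $S$ is symmetric. In terms of the characters $\chi_\mu$ of $G$,
\begin{gather}
S_{\la\mu}=S_{\la0}\,\chi_\mu(a_\la^{-1}),\qquad
a_\la=\exp\Big(2\pi\sum_s\frac{\la_s+\rho_s}{k+\ka_s}\Big),\label{S}\\
S_{\la0}=\prod_s|\Gamma_s^*/(k+\ka_s)\Gamma_s|^{-1/2}
\prod_{\al\in\De_s^+}2\sin\frac{\pi(\al,\la+\rho)}{k+\ka_s}>0,\nonumber
\end{gather}
where $\De_s^+$ is the set of positive roots of $s$. The same formulas for $G'$
give $S'$ and $a_{\la'}$. In particular $S_{00}S'_{00}\asymp k^{-Q/2}$. By the
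Verlinde formula $S_{\la\mu}/S_{\la0}$ is an eigenvalue of a non-negative
matrix with Perron--Frobenius eigenvalue $S_{0\mu}/S_{00}$ (\cite{DMS},
ch.~16). Thus
\begin{equation}
|S_{\la\mu}|\leq S_{\la0}S_{0\mu}/S_{00}, \label{PF}
\end{equation}
and likewise for $S'$.

The second fact is field identification (\cite{Gep,SY}, and \cite{DMS},
ch.~18). Let $Z\subset G'$ be the inverse image of the centre of $G$. It is a
finite central subgroup. We call $(\la,\la')$ {\it allowed} if the two weights
define the same character of $Z$; otherwise $b_{\la,\la'}=0$. For
$\zeta=\exp2\pi\omega\in Z$ with $\omega\in\ft'$, spectral flow by $\omega$ is
an automorphism of $\hg$ which preserves $\hg'$ and the coset $L_0$. This gives
an action $(\mu,\mu')\mapsto(\zeta\mu,\zeta\mu')$ on labels and graded
isomorphisms $U_{\mu,\mu'}\cong U_{\zeta\mu,\zeta\mu'}$. The element
$\exp(2\pi(\zeta\mu')/k)$ is conjugate in $G'$ to $\zeta\exp(2\pi\mu'/k)$. For
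allowed $(\la,\la')$ the product $S_{\la\mu}\overline{S'_{\la'\mu'}}$ is
invariant under this action on $(\mu,\mu')$.

We next introduce the heat kernel. Regard elements of $\g$ as left-invariant
vector fields, put $\De=\sum_iX_i^2$, and write
$e^{t\De}f(x)=\int p_t(y^{-1}x)f(y)\,dy$, where the Haar measure has mass one.
By eq.~(\ref{step}), $p_t$ is smooth and positive, and $p_t(x^{-1})=p_t(x)$.
Let $|x|$ be the least length of a path from $1$ to $x$ tangent to the fields
$X_i$. Balls of radius $r\leq1$ for this distance have volume $\asymp r^Q$, and
\cite{JS,VSC}
$$\ep\,t^{-Q/2}e^{-C|x|^2/t}\leq p_t(x)\leq C\,t^{-Q/2}e^{-\ep|x|^2/t},
\qquad 0<t\leq1.$$
With the semigroup property this gives $p_t\geq\ep$ for $t\geq1$ and, for all
$t>0$,
\begin{equation}
p_t(x)\leq p_t(1)\asymp\max(1,t^{-Q/2}),\qquad
\int p_t^{1/2}\leq Cp_t(1)^{-1/2}. \label{diag}
\end{equation}
For given labels define
\begin{equation}
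P_t=\int_Gp_t(x\,a_\la^{-1}x^{-1}a_{\la'})\,dx,\qquad
\ell=1+\log\frac{p_t(1)}{P_t}. \label{defP}
\end{equation}
The number $\ell$ will control all errors. The bounds just quoted give
\begin{equation}
1\leq\ell\leq C(1+1/t). \label{ell}
\end{equation}

Let $[\mu:\mu']$ be the finite dimensional branching multiplicities, and put
$E=\Cas(\mu)-\Cas(\mu')$. For a function $f$ of $(\mu,\mu')$ write
$$\langle f\rangle=\sum_{\mu,\mu'}[\mu:\mu']\,\chi_\mu(a_\la^{-1})
\chi_{\mu'}(a_{\la'})\,e^{-tE}f,$$
the sum being over all dominant weights of $G$ and $G'$. The Peter--Weyl
theorem gives
\begin{equation}
P_t=\langle1\rangle,\qquad
p_t(1)=\sum_{\mu,\mu'}[\mu:\mu']\,\chi_\mu(1)\chi_{\mu'}(1)\,e^{-tE}.\label{PW}
\end{equation}
The eigenvalues $E$ of $-\De$ are related to conformal weights by
\begin{equation}
h_\mu-h_{\mu'}=\frac E{2k}+\frac R{2k^2},\qquad
R=\sum_{s'}\frac{k\ka_{s'}}{k+\ka_{s'}}\Cas_{s'}(\mu')
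-\sum_s\frac{k\ka_s}{k+\ka_s}\Cas_s(\mu). \label{ER}
\end{equation}
If $[\mu:\mu']>0$ and $\mu\neq0$, then
\begin{equation}
E\geq\ep,\qquad |\mu|,\,|\mu'|\leq CE,\qquad |R|\leq CE^2. \label{sub}
\end{equation}
Indeed, a unit $\g'$-highest vector $v$ of weight $\mu'$ has
$\sum_i\|X_iv\|^2=E$. Expressing $Y\in\ft'$ through the $X_i$ and $[X_i,X_j]$ in
$\langle v,Yv\rangle$ gives $|\mu'|\leq C(\sqrt E+E)$. Hence
$\ep\leq\Cas(\mu)\leq E+C|\mu'|^2\leq C(E+E^2)$, and eq.~(\ref{sub}) follows.

For $\delta>0$ let $\cL$ be the set of pairs with $[\mu:\mu']>0$ and
$E\leq\delta k$. If $\delta$ is small, eq.~(\ref{sub}) shows that these pairs
are distinct labels of level $k$, and that the $|Z|$ sets $\zeta\cL$ are
disjoint. For $(\mu,\mu')\in\cL$ the vectors of grade zero in $U_{\mu,\mu'}$
form an eigenspace of $L_0$, of dimension $[\mu:\mu']$ and with eigenvalue
(\ref{ER}). We call these eigenspaces and their images under $Z$ {\it light}.
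All other eigenspaces are called {\it heavy}.

\begin{stat}{Proposition 1}
For every sufficiently small $\delta>0$ there are $h_0>0$ and $k_0$ such that,
for $k\geq k_0$, we have $L_0\geq h_0$ on all heavy eigenspaces.
\end{stat}
\begin{pf}
Let $v\in U_{\mu,\mu'}$ be a unit vector with $L_0v=hv$ and $h<h_0\leq1$.
Choose the representative $\mu'$ so that $u=\mu'/k$ is bounded. For a subspace
$V\subset\g$ put
$$\Om_V=\sum_Y\Big(\|Y_0v\|^2+2\sum_{n>0}\|Y_nv\|^2\Big),$$
where $Y$ runs over an orthonormal basis of $V$. Then
$\Om_{s'}=\Cas_{s'}(\mu')$, and the Sugawara construction gives
$\sum_s\Om_s/(k+\ka_s)=2h+2h_{\mu'}$. Therefore $\Om_s=O(k^2)$. Since
$\Om_\g=\Om_{\g'}+\Om_\m$, multiplication by $k$ gives
$$\Om_\m=2kh+\sum_s\frac{\ka_s\Om_s}{k+\ka_s}
-\sum_{s'}\frac{\ka_{s'}\Cas_{s'}(\mu')}{k+\ka_{s'}}=O(k).$$
The orthogonal complement of $\ft'$ in $\g'$ has $\Om=2(\mu',\rho')=O(k)$ as
well. So for every unit vector $Y\in\g$,
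\begin{equation}
Y_0v=i(\mu',Y)v+O(\sqrt k),\qquad\sum_{n>0}\|Y_nv\|^2=O(k). \label{class}
\end{equation}
It follows that $\Om_s=k^2|u_s|^2+O(k^{3/2})$. Let $\al$ run over the $d$
weights of $\ft'$ on $\m_{\mathbb C}$, counted with multiplicity, and put
$y_\al=-(\al,u)$. These numbers are symmetric under change of sign. Subtracting
the Killing form of $\g'$ from that of $\g$ gives
$\sum_s\ka_s|u_s|^2-\sum_{s'}\ka_{s'}|u_{s'}|^2=\frac12\sum_\al y_\al^2$. Thus
\begin{equation}
\Om_\m/k=2h+\tfrac12\sum_\al y_\al^2+O(k^{-1/2}). \label{Om}
\end{equation}

On the other hand, $\Om_\m$ may be computed in an orthonormal basis of weight
vectors $e_\al\in\m_{\mathbb C}$. The commutation relations and
eq.~(\ref{class}) give
$$\|e_{\al,n}v\|^2\geq\langle v,[e_{\al,n}^*,e_{\al,n}]v\rangle
=k(y_\al-n)+O(\sqrt k).$$
We sum this over the boundedly many $(\al,n)$ with $0\leq n<y_\al$, using
$$y+2\sum_{0<n<y}(y-n)=y^2+\{y\}(1-\{y\}),\qquad y>0,$$
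where $\{y\}$ is the fractional part. On comparison with eq.~(\ref{Om}) the
squares cancel, leaving
\begin{equation}
h\geq\tfrac14\sum_\al\{y_\al\}(1-\{y_\al\})-Ck^{-1/2}. \label{twist}
\end{equation}
The sum is a continuous function of $\exp2\pi u\in G'$. It vanishes only if
this element acts trivially on $\m$, which by eq.~(\ref{step}) means that it
lies in $Z$. Fix a small $\ep_1>0$. If $h_0$ is small and $k_0$ is large,
compactness shows that after a field identification and a change of
representative we have $|u|\leq\ep_1$. We may assume $\delta<1/4$, and by
eq.~(\ref{Om}) we may choose $\ep_1,h_0,k_0$ so that
$$\Om_\m\leq\delta k,\qquad\Om_\g=\Cas(\mu')+\Om_\m\leq2\ep_1^2k^2.$$

It remains to show that $v$ now has grade zero. Decompose $v$ orthogonally
according to the grades $n_s$ in the tensor factors of $L(\mu)$ and the highest
weight $\nu$ under the zero modes of $\g$. The mean of $\Cas(\nu)$ is at most
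$\Om_\g$. Hence the components with $|\nu|\leq2\ep_1k$ carry at least half of
$\|v\|^2$. On such a component the operator
$2\sum_{Y\in s}\sum_{n>0}Y_n^*Y_n$ is the scalar
$$2(k+\ka_s)n_s+\Cas_s(\mu)-\Cas_s(\nu).$$
If $\theta_s$ is the highest root, then $\mu_s-\nu_s+n_s\theta_s$ is a
non-negative combination of simple roots. Therefore
$\Cas_s(\mu)-\Cas_s(\nu)\geq-n_s(\theta_s,\mu+\nu+2\rho)$. We have
$(\theta_s,\mu)\leq k$, $(\theta_s,\rho)\leq\ka_s$ and, for $\ep_1$ small,
$(\theta_s,\nu)\leq k/2$. The scalar is thus at least $kn_s/2$. The positive
modes of $\g'$ annihilate $v$, so a positive grade would force
$\Om_\m\geq k/4$, a contradiction. Hence $v$ has grade zero and
$E=\Om_\m\leq\delta k$, that is, $v$ is light.
\end{pf}

The term $R$ in eq.~(\ref{ER}) cannot be dropped by taking absolute values,
because $P_t$ may be exponentially smaller than the terms of its series. The
next estimate is relative to $P_t$ itself.

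\begin{stat}{Proposition 2}
For all $t>0$ and all integers $i,j\geq0$,
$$\big|\langle(tE)^i(t^2R)^j\rangle\big|\leq
C^{i+j}\,j!\,(\ell+i)^i(\ell+j)^j\,P_t.$$
\end{stat}
\begin{pf}
Put $\ell_\tau(x)=1+\log(p_\tau(1)/p_\tau(x))$. Let $\nabla$ be the gradient
for the bi-invariant metric. We first show that
\begin{equation}
|X_i\log p_\tau|^2\leq C\ell_\tau/\tau,\qquad
|\nabla\log p_\tau|^2\leq C\ell_\tau/\tau^2. \label{grad}
\end{equation}
For $\tau\geq1$ this holds because $p_\tau\geq\ep$, while
$|\nabla p_\tau|\leq Ce^{-\ep\tau}$ by the Peter--Weyl expansion and
eq.~(\ref{sub}).

For $\tau\leq1$ put $\cD=\De-\partial_\tau$, and let $u=e^f\leq B_0$ be a smooth
positive solution of $\cD u=0$. If a vector field $Y$ commutes with $\De$, then
$\cD(u(Yf)^2)=2u\sum_i(X_iYf)^2$. This applies to the fields from $\g'$ and to
all right-invariant fields. Put $\Phi_V=u\sum_Y(Yf)^2$, with $Y$ in an
orthonormal basis of $V$. For $V=\g$ the sum may equally be taken over
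right-invariant fields, and these commute with each $X_i$. Hence
$$\cD\Phi_\g=2u\sum_i\sum_{Y\in\g}(YX_if)^2,\qquad
\cD\Phi_{\g'}=2u\sum_i\sum_{Y\in\g'}(X_iYf)^2.$$
By eq.~(\ref{step}) there is $\vartheta>0$ with
$2u\sum_{i,j}(X_jX_if)^2\geq2\vartheta\Phi_{\g'}-C\Phi_\m$. For $Y\in\g'$ we have
$[Y,X_i]\in\m$ and
$$(YX_if)^2-(X_iYf)^2\geq-\vartheta\tau(X_iYf)^2
-(\vartheta\tau)^{-1}([Y,X_i]f)^2.$$
Since $\Phi_\m=\Phi_\g-\Phi_{\g'}$, we obtain
$\cD\Phi_\m+\vartheta\tau\cD\Phi_{\g'}\geq2\vartheta\Phi_{\g'}-C\tau^{-1}\Phi_\m$.
Also $\cD(u\log(B_0/u))=-\Phi_\m$. For a large constant $B$ the function
$$\Psi=\tau\Phi_\m+\vartheta\tau^2\Phi_{\g'}-Bu\log(B_0/u)$$
therefore satisfies $\cD\Psi\geq(B-1-C)\Phi_\m\geq0$. It is non-positive at
$\tau=0$, so $\Psi\leq0$ by the maximum principle. Apply this to the solution
starting from $p_{\tau/2}$, after time $\tau/2$, with
$B_0=p_{\tau/2}(1)\leq Cp_\tau(1)$. This proves eq.~(\ref{grad}).

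By eq.~(\ref{diag}), $\int p_\tau e^{\ell_\tau/2}\leq C$. Consequently
$(\int p_\tau\ell_\tau^{\xi/2})^{1/\xi}\leq C\sqrt\xi$ for $\xi\geq2$. Let $\xi'$
be the conjugate exponent and put $T_\tau f=(e^{\tau\De}|f|^{\xi'})^{1/\xi'}$.
These maps are monotone in $|f|$ and positively homogeneous, and
$T_\tau T_{\tau'}=T_{\tau+\tau'}$. H\"older's inequality and eq.~(\ref{grad})
give the pointwise bounds
$$|\nabla e^{\tau\De}f|\leq\frac{C\sqrt\xi}{\tau}\,T_\tau f,\qquad
|X_ie^{\tau\De}f|,\ |e^{\tau\De}X_if|\leq C\sqrt{\xi/\tau}\;T_\tau f,$$
the last one after an integration by parts. Writing
$\De e^{\tau\De}=\sum_i(e^{\tau\De/2}X_i)(X_ie^{\tau\De/2})$ we also get
$|\De e^{\tau\De}f|\leq C\xi\tau^{-1}T_\tau f$.

Now let $u_t(y)=\int p_t(xa_\la^{-1}x^{-1}y)\,dx$. This solves the heat
equation, $0<u_t\leq p_t(1)$, and $u_t(a_{\la'})=P_t$. Inserting $E$ in
$\langle\cdot\rangle$ amounts to applying $-\De$ to $u_t$. Inserting $R$ amounts
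to applying a combination, with bounded coefficients, of squares of unit vector
fields commuting with $\De$; here the Casimir operators of $\g$ are written with
right-invariant fields. Let $n=i+2j\geq1$ and $\tau=t/2n$. Then
$\langle E^iR^j\rangle$ is a combination, of total weight at most $C^j$, of the
values at $a_{\la'}$ of
$$D_1\cdots D_nu_t=(D_1e^{\tau\De})\cdots(D_ne^{\tau\De})\,u_{t/2},$$
where $i$ of the $D$'s equal $\De$ and the others are such vector fields. Each
of these is bounded by $(Cn/t)^n\xi^{i+j}\,T_{t/2}u_{t/2}$. At $a_{\la'}$ we have
$$T_{t/2}u_{t/2}\leq p_{t/2}(1)^{1/\xi}P_t^{1/\xi'}\leq Ce^{\ell/\xi}P_t.$$
The choice $\xi=2+\ell/n$ yields
$|\langle(tE)^i(t^2R)^j\rangle|\leq C^nn^j(\ell+n)^{i+j}P_t$. Finally
$n^j\leq e^nj!$, $(\ell+n)^i\leq e^n(\ell+i)^i$ and
$(\ell+n)^j\leq e^n(\ell+j)^j$.
\end{pf}

\begin{stat}{Theorem}
There are $k_0$ and $\gamma>0$, depending only on $G'\to G$ and the scalar
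product, with the following property. Let $k\geq k_0$, let $(\la,\la')$ be any
allowed pair, and put $A=|Z|S_{\la0}S'_{\la'0}$. For $\beta>0$ put
$t=2\pi^2/k\beta$, define $P_t$ and $\ell$ by eq.~(\ref{defP}), and assume
$\beta\ell\leq\gamma$.\\[2mm]
(i) The branching function is
\begin{equation}
b_{\la,\la'}(\beta)=A\,P_t\,e^{\pi^2c/6\beta}\big(1+O(\beta\ell)\big).
\label{thmb}
\end{equation}
(ii) If $N>0$ lies in the progression (\ref{defb}) and $\beta=\pi\sqrt{c/6N}$,
then
\begin{equation}
m_{\la,\la'}(N)=M(N)\,e^{O(\beta\ell^2)},\qquad
M(N)=A\,P_t\Big(\frac c{96N^3}\Big)^{1/4}e^{2\pi\sqrt{cN/6}}. \label{thmm}
\end{equation}
In particular eq.~(\ref{intro}) holds for all such $N\geq Ck$.
\end{stat}
\begin{pf}
The last assertion follows from (ii), since $\ell\leq C(1+k\beta)$ by
eq.~(\ref{ell}).

(i) Put $\si=4\pi^2/\beta=2kt$. It is large if $\gamma$ is small. Define a
holomorphic function $F$ on $|w|<1$ by
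$$b_{\la,\la'}\big(\beta/(1+w)\big)=A\,e^{\si(1+w)c/24}F(w).$$
We shall prove that, for a constant $0<w_0\leq1/4$,
\begin{equation}
F(0)=P_t\big(1+O(\beta\ell)\big),\qquad
|F(w)|\leq Ce^{C\ell|w|}P_t\quad\text{for }|w|\leq w_0. \label{F}
\end{equation}
The first statement is eq.~(\ref{thmb}), and the second is needed for (ii).

By eq.~(\ref{mod}), $AF(w)$ is the sum of
$S_{\la\mu}\overline{S'_{\la'\mu'}}\Tr_{U_{\mu,\mu'}}e^{-\si(1+w)L_0}$ over all
labels. By Proposition 1 and eq.~(\ref{PF}), the heavy eigenspaces contribute
to $F$ at most
$$Ce^{-h_0\si/2}\sum_{\mu,\mu'}\frac{S_{0\mu}S'_{0\mu'}}{S_{00}S'_{00}}\,
b_{\mu,\mu'}(1)=Ce^{-h_0\si/2}\,\frac{b_{0,0}(4\pi^2)}{S_{00}S'_{00}}
\leq Ck^{Q/2}e^{-h_0\si/2}.$$
Here $b_{0,0}(4\pi^2)\leq C$, because $L_0$ is the grade on $U_{0,0}$ and the
graded dimension of $L(0)$ is dominated by $\prod_n(1-q^n)^{-\dim\g}$. As
$k=\si/2t$, eq.~(\ref{diag}) shows that the heavy contribution is
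$O(e^{-\ep\si}p_t(1))$.

By field identification and eqs.~(\ref{S}) and (\ref{ER}), the light
eigenspaces contribute exactly
$$\big\langle 1_\cL\,e^{-wtE}e^z\big\rangle,\qquad z=-2(1+w)\,t^2R/\si.$$
By eq.~(\ref{sub}), $|z|\leq C_1(tE)^2/\si$ with $C_1$ independent of $\delta$.
On $\cL$ we have $tE\leq\delta\si/2$, and we now fix $\delta$ so small that
$|z|\leq tE/8$ there. Put $J=\lfloor\gamma_1\si\rfloor$ with $\gamma_1$ a small
constant. Since $(tE)^{2j}\leq8^{2j}(2j)!\,e^{tE/8}$, all pairs with
$[\mu:\mu']>0$ satisfy
$$|z|^j/j!\leq(128\,C_1j/\si)^j\,e^{tE/8}\leq e^{-j}e^{tE/8},\qquad j\leq J.$$
Let $\exp_J(z)=\sum_{j<J}z^j/j!$. On $\cL$ we get
$|e^z-\exp_J(z)|\leq e^{-J}e^{tE/4}$. Outside $\cL$ we get
$|\exp_J(z)|\leq2e^{tE/8}\leq2e^{-\delta\si/16}e^{tE/4}$. By eq.~(\ref{PW}) and
$|w|\leq1/4$, replacing $1_\cL e^z$ by $\exp_J(z)$ costs
$O(e^{-\ep\si}p_{t/2}(1))$. Since $p_{t/2}(1)\leq Cp_t(1)\leq Ce^\ell P_t$,
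\begin{equation}
F(w)=\big\langle e^{-wtE}\exp_J(z)\big\rangle+O(e^{\ell-\ep\si}P_t).
\label{trunc}
\end{equation}
We expand $e^{-wtE}$, which is legitimate by absolute convergence. By
Proposition 2 the term containing $E^iR^j$ is at most
$$\frac{(C|w|(\ell+i))^i}{i!}\,\Big(\frac{C(\ell+j)}{\si}\Big)^jP_t.$$
The first factor sums over $i$ to at most
$e^{2C\ell|w|}+\sum_i(2Ce|w|)^i$, and the last series is bounded if $w_0$ is
small. If $\gamma_1$ and $\gamma$ are small, then $C(\ell+j)/\si\leq1/2$ for
$j<J$, so the second factor sums over $1\leq j<J$ to $O(\ell/\si)$. Having
fixed $\gamma_1$, we take $\gamma$ so small that $J\geq1$ and that the error in
eq.~(\ref{trunc}) is $O(e^{-\ep\si/2}P_t)$. This proves eq.~(\ref{F}).

(ii) We drop the labels and put $H=\beta N=\si c/24$, so that
$H\asymp1/\beta$. Then
\begin{equation}
m(N)=\frac\beta{2\pi}\int_{|y|\leq\pi/\beta}b(\beta(1+iy))\,e^{H(1+iy)}dy,
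\qquad M=AP_t\,e^{2H}\frac\beta{2\pi}\sqrt{\frac\pi H}. \label{inv}
\end{equation}
For $c>1$ an irreducible unitary Virasoro module of lowest weight $h$ has
character $q^h\prod_{n\geq1}(1-q^n)^{-1}$ if $h>0$, and
$\prod_{n\geq2}(1-q^n)^{-1}$ if $h=0$ (\cite{DMS}, ch.~7). Hence
\begin{equation}
b=VW,\qquad V=\prod_{n\geq2}(1-q^n)^{-1}, \label{VW}
\end{equation}
where $W$ is a $q$-series with non-negative coefficients. The series $\log V$
dominates $q^2/(1-q)$ coefficientwise. For $q=e^{-\beta(1+iy)}$ and
$w_0/2\leq|y|\leq\pi/\beta$ we have $|1-q|\geq(1+\ep)(1-|q|)$, and so
$$\frac{|b(\beta(1+iy))|}{b(\beta)}\leq
\exp\Big(\frac{|q|^2}{|1-q|}-\frac{|q|^2}{1-|q|}\Big)\leq e^{-\ep/\beta}.$$
By (i), this range contributes $O(\beta M)$ to eq.~(\ref{inv}).

For $|y|\leq w_0/2$ the integrand is $Ae^{2H}e^{-Hy^2/(1+iy)}F(w)$, where
$w=-iy/(1+iy)$. Cauchy's estimates on discs of radius $w_0/2\ell$, applied to
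eq.~(\ref{F}), give
$$F(w)=F(0)+F_1y+O(\ell^2y^2e^{C\ell|y|}P_t),\qquad F_1=O(\ell P_t).$$
Moreover
$$e^{-Hy^2/(1+iy)}=e^{-Hy^2}(1+iHy^3)+O\big((Hy^4+H^2y^6)e^{-Hy^2/2}\big).$$
The odd terms integrate to zero. Using $C\ell|y|\leq Hy^2/4+C^2\ell^2/H$ in the
others, we find
$$m(N)/M=1+O\big(\beta\ell^2e^{C\beta\ell^2}\big).$$
This gives the upper bound in eq.~(\ref{thmm}) in all cases. It gives the lower
bound when $\beta\ell^2\leq\gamma_2$, for a small constant $\gamma_2$.

Suppose finally that $\beta\ell^2>\gamma_2$. Let $\mathcal N$ be the random
variable which takes the value $N'$ with probability
$m(N')e^{-\beta N'}/b(\beta)$. By eq.~(\ref{VW}) it is a sum
$\mathcal V+\mathcal W$ of independent variables, defined in the same way from
$V$ and $W$. For real $y=\pm w_0/2\ell$, the expectation of
$e^{-y\beta(\mathcal N-N)}$ is
$$e^{Hy^2/(1+y)}\,F\big(-y/(1+y)\big)\big/F(0)\leq C,$$
by eq.~(\ref{F}) and $\beta\ell^2>\gamma_2$. The variable $\mathcal V$ has mean
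$\sum_{n\geq2}n/(e^{\beta n}-1)=n_0+O(1/\beta)$, where $n_0=\pi^2/6\beta^2$, and
variance $O(\beta^{-3})=O(\ell^2/\beta^2)$. By the inequalities of Markov and
Chebyshev there is a constant $C_2$ such that
$$|N-\mathcal W-n_0|\leq|N-\mathcal N|+|\mathcal V-n_0|\leq C_2\ell/\beta$$
with probability at least $1/2$. Decreasing $\gamma$ changes none of the earlier
constants, so we may assume $C_2\ell/\beta\leq n_0/2$. By the Hardy--Ramanujan
expansion \cite{HaRa}, the coefficient of $q^n$ in $V$ is
$\asymp n^{-3/2}e^{\pi\sqrt{2n/3}}$ for $n\geq2$, and
$V(\beta)\asymp\beta^{3/2}e^{\pi^2/6\beta}$. For integers $n$ with
$|n-n_0|\leq C_2\ell/\beta$ it follows that
$$\operatorname{Prob}(\mathcal V=n)\asymp
\beta^{3/2}e^{-\beta(\sqrt n-\sqrt{n_0})^2}\geq\beta^{3/2}e^{-C\beta\ell^2}.$$
Since $N-\mathcal W$ is an integer, independence and (i) give
$$m(N)=b(\beta)e^{H}\operatorname{Prob}(\mathcal N=N)\geq
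\ep Me^{-C\beta\ell^2}.$$
The factor $\ep$ can be absorbed in the exponent because
$\beta\ell^2>\gamma_2$.
\end{pf}

The string functions arise when $G'$ is a maximal torus, of dimension $r$. They
equal $\eta^{-r}b_{\la,\la'}$, where the Dedekind function satisfies
$\eta^{-1}=(\beta/2\pi)^{1/2}e^{\si/24}\prod_n(1-e^{-n\si})^{-1}$. Apart from the
constant $(\beta/2\pi)^{r/2}$, the factor $\eta^{-r}$ replaces $c$ by the
Sugawara central charge $c_\g=c+r$ and multiplies $F$ by
$(1+w)^{-r/2}\prod_n(1-e^{-n\si(1+w)})^{-r}$. Eqs.~(\ref{F}) and (\ref{VW})
remain true, and they are all that the proof of (ii) uses. Let $\la-\la'$ be in
the root lattice, and put
$$N=n+h_\la-\frac{|\la'|^2}{2k}-\frac{c_\g}{24},\qquad
\beta=\pi\sqrt{\frac{c_\g}{6N}},\qquad t=\frac{2\pi^2}{k\beta}.$$
For $k\geq k_0$ and $N\geq Ck$, the multiplicity of the weight $\la'$ at grade
$n$ of $L(\la)$ is then
\begin{equation}
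\frac{|Z|\,S_{\la0}\,P_t}{|\Gamma^*/k\Gamma|^{1/2}}
\Big(\frac\beta{2\pi}\Big)^{r/2}\Big(\frac{c_\g}{96N^3}\Big)^{1/4}
\exp\Big(2\pi\sqrt{\frac{c_\g N}6}
+O\Big(\frac1{N^{1/2}}+\frac{k^2}{N^{3/2}}\Big)\Big),
\end{equation}
where $\Gamma$ is the coroot lattice and $Z$ is the centre of $G$. Diagonal
cosets whose levels grow in a fixed ratio are covered by the theorem as it
stands.

It remains to compare the theorem with the fixed-level asymptotics and to show
that its ranges cannot be enlarged. Let $M_0=M/P_t$ be the fixed-level term.

\begin{stat}{Proposition 3}
Let $k\geq k_0$, let the labels be allowed, and let $N$ lie in the progression
(\ref{defb}).\\[1mm]
(i) If $N/k^2\to\infty$, then $m/M_0\to1$ uniformly in the labels. For fixed
$\la,\la'$ and $N\to\infty$ we have, uniformly in $k$,
$$m/M_0=p_t(1)\big(1+O_{\la,\la'}(N^{-1/2})\big).$$
In this case $m/M_0\to1$ only if $N/k^2\to\infty$.\\[1mm]
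(ii) If $N/k^{4/3}\to\infty$, then $m/M\to1$ uniformly in the labels. In
general the exponent $4/3$ cannot be lowered.\\[1mm]
(iii) We have $m_{\la,\la'}(N)>0$ for all $N\geq Ck$. For every embedding and
all large $k$ there are allowed labels with $m_{\la,\la'}(N)=0$ for all
$N\leq\ep k$.
\end{stat}
\begin{pf}
(i) We have $t\asymp\sqrt N/k$. For $t\geq1$, eqs.~(\ref{PW}) and (\ref{sub})
give $P_t=1+O(e^{-\ep t})$, which proves the first claim. For fixed labels the
points $xa_\la^{-1}x^{-1}a_{\la'}$ lie within Riemannian distance $O(1/k)$ of
$1$. By eq.~(\ref{grad}) the function $\ell_t^{1/2}$ has Lipschitz constant
$C/t$, and $1/kt=O(\beta)$. Hence $\ell_t=1+O(\beta)$ at these points. It
follows that $P_t=p_t(1)(1+O(\beta))$ and $\ell=O(1)$, so the theorem applies
for large $N$, whatever the value of $k$. By eq.~(\ref{PW}), $p_t(1)$ is
decreasing and greater than $1$.

(ii) The first claim is contained in eq.~(\ref{intro}). For the second take
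$G=SU(2)$ with the basic scalar product, $G'=1$, $k$ even and $K=k+2$. Let
$\la$ be the highest weight of the representation of dimension $K/2$, and let
$k\to\infty$ with $N/k^{4/3}\to x\in(0,\infty)$. By the Weyl--Kac formula,
$$b=\eta^{-3}\sum_{j\in\mathbb Z}\frac K2(1+4j)\,q^{K(1+4j)^2/16}.$$
Since $\beta K\asymp k^{1/3}$, only $j=0$ contributes to leading order. The
Hardy--Ramanujan asymptotics for $\eta^{-3}$ give
$$m\sim\frac K2\Big(\frac\beta{2\pi}\Big)^{3/2}(32N^3)^{-1/4}
e^{\pi\sqrt{2N-K/8}}.$$
On the other hand $t\to0$, and Poisson summation gives
$$AP_t=\sqrt{\frac2K}\sum_{n\geq1}n\sin\frac{\pi n}2\,e^{-t(n^2-1)/2}
\sim\frac\pi2\sqrt{\frac\pi K}\;t^{-3/2}e^{-\pi^2/8t}
\sim\frac K2\Big(\frac\beta{2\pi}\Big)^{3/2}e^{-k\beta/16}.$$
As $c=3+O(1/k)$, we conclude that
$$\log\frac mM=\pi\sqrt{2N-K/8}-\pi\sqrt{2N}+\frac{\pi K}{16\sqrt{2N}}+o(1)
\longrightarrow-\frac{\pi}{512\,(2x)^{3/2}}\neq0.$$

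(iii) The first claim follows from eq.~(\ref{intro}). For the second take
$\la'=0$ and $\la=\lfloor k/|\theta_s|^2\rfloor\theta_s$ for one simple ideal
$s$. This pair is allowed, and $L_0\geq h_\la\asymp k$ on $U_{\la,0}$.
\end{pf}

\begin{thebibliography}{99}
\bibitem{BH} K. Bardakci and M.B. Halpern, Phys. Rev. D3 (1971) 2493.
\bibitem{GKO} P. Goddard, A. Kent and D. Olive, Phys. Lett. B152 (1985) 88.
\bibitem{HR} S. Hwang and H. Rhedin, {\it General branching functions of affine
Lie algebras}, hep-th/9408087.
\bibitem{DJ} D.C. Dunbar and K.G. Joshi, Mod. Phys. Lett. A8 (1993) 2803.
\bibitem{Ge} G. Georgiev, {\it Combinatorial constructions of modules for
infinite-dimensional Lie algebras, II. Parafermionic space}, q-alg/9504024.
\bibitem{LN} V. Lyakhovsky and A. Nazarov, {\it Recursive algorithm and
branching for nonmaximal embeddings}, arXiv:1007.0318.
\bibitem{KP} V.G. Kac and D.H. Peterson, Adv. Math. 53 (1984) 125.
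\bibitem{KW} V.G. Kac and M. Wakimoto, Adv. Math. 70 (1988) 156.
\bibitem{Xu} F. Xu, Publ. Res. Inst. Math. Sci. 37 (2001) 165.
\bibitem{Ca} J.L. Cardy, Nucl. Phys. B270 (1986) 186.
\bibitem{Fr} I.B. Frenkel, Invent. Math. 77 (1984) 301.
\bibitem{BD} P. Bougerol and M. Defosseux, {\it Pitman transforms and Brownian
motion in the interval viewed as an affine alcove}, arXiv:1808.09182.
\bibitem{AS} A. Alekseev and S.L. Shatashvili, {\it Characters, coadjoint orbits
and Duistermaat--Heckman integrals}, arXiv:2004.03024.
\bibitem{BHY} W. Bauer, Z. Han and Z. Yang, {\it Sub-Laplacians on compact Lie
groups: heat kernels, distance, and zeta determinants}, arXiv:2608.31070.
\bibitem{DVV} R. Dijkgraaf, E. Verlinde and H. Verlinde, Nucl. Phys. B371 (1992)
269.
\bibitem{HKS} T. Hartman, C.A. Keller and B. Stoica, JHEP 09 (2014) 118.
\bibitem{GS} M.R. Gaberdiel and P. Suchanek, {\it Limits of minimal models and
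continuous orbifolds}, arXiv:1112.1708.
\bibitem{FR} S. Fredenhagen and C. Restuccia, {\it The large level limit of
Kazama--Suzuki models}, arXiv:1408.0416.
\bibitem{Ha} R.S. Hamilton, Comm. Anal. Geom. 1 (1993) 113.
\bibitem{BB} F. Baudoin and M. Bonnefont, {\it Log-Sobolev inequalities for
subelliptic operators satisfying a generalized curvature dimension inequality},
arXiv:1106.0491.
\bibitem{K} V.G. Kac, {\it Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.
\bibitem{DMS} P. Di Francesco, P. Mathieu and D. S\'en\'echal, {\it Conformal
field theory}, Springer, 1997.
\bibitem{Gep} D. Gepner, Phys. Lett. B222 (1989) 207.
\bibitem{SY} A.N. Schellekens and S. Yankielowicz, Nucl. Phys. B334 (1990) 67.
\bibitem{JS} D. Jerison and A. S\'anchez-Calle, Indiana Univ. Math. J. 35 (1986)
835.
\bibitem{VSC} N.Th. Varopoulos, L. Saloff-Coste and T. Coulhon, {\it Analysis and
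geometry on groups}, Cambridge University Press, 1992.
\bibitem{HaRa} G.H. Hardy and S. Ramanujan, Proc. London Math. Soc. 17 (1918) 75.
\end{thebibliography}

\end{document}
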